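\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\ah}{\mathbf{a}_{\rm hom}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\del}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\|#1\|_{\rm av}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
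\numberwithin{equation}{section}

\title[A Short Proof of Strong Convergence]{A Short Proof of Strong Convergence to the Homogenized Limit for Averaged Green's Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogenization, averaged Green's function, gradient fields}
\subjclass[2020]{35B27, 35R60, 82B20}

\begin{document}

\begin{abstract}
A theorem of Conlon and Spencer compares the averaged Green's function of a random divergence form operator on $\Z^d$ with the homogenized Green's function. The error, and its first and second differences, decay faster than the natural rate by a positive power of the distance. We give a short proof for independent coefficients and for the massive and massless field theory environments. The coefficient matrices need not be diagonal, and the ellipticity ratio is arbitrary. The proof works with a high power of the resolvent and is based on Hilbert space estimates.
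\end{abstract}

\maketitle

\section{Introduction.}
Let $d\ge2$, and let $\tau_x$, $x\in\Z^d$, be a measure preserving action of $\Z^d$ on a probability space $(\Om,\mathcal F,P)$. Expectation is written $\langle\,\cdot\,\rangle$. We are given a stationary field $\ba(x)=\ba(\tau_x\om)$ of real symmetric $d\times d$ matrices, and constants $0<\la\le\La$ with
\be\label{A1}
\la I_d\le\ba(x)\le\La I_d,\qquad x\in\Z^d.
\ee
Write $\na_lu(x)=u(x+\bfe_l)-u(x)$ for the difference in the $l$th coordinate direction, $\na=(\na_1,\dots,\na_d)$ for the gradient, and $\na^*$ for its adjoint. The operator $L=\na^*\ba\na$ acts on $\ell^2(\Z^d)$, and its averaged Green's function is
\be\label{B1}
G_{\ba,\eta}(x)=\langle\,(\eta+L)^{-1}(x,0)\,\rangle,\qquad\eta>0.
\ee

In an ergodic environment $L$ behaves on large scales like the constant coefficient operator $\na^*\ah\na$; see \cite{k,pv,zko}. The symmetric matrix $\ah$ is determined by
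\be\label{C1}
v\cdot\ah v=\inf_\Phi\,\big\langle\,(v+\na\Phi(0))\cdot\ba(0)(v+\na\Phi(0))\,\big\rangle,\qquad v\in\R^d,
\ee
where $\Phi$ runs over square integrable stationary fields. Let $G_{\ah,\eta}$ be the lattice Green's function obtained by putting $\ah$ in place of $\ba$ in (\ref{B1}). Our subject is the estimate
\be\label{D1}
|\na^kG_{\ba,\eta}(x)-\na^kG_{\ah,\eta}(x)|\le\frac{CK}{\La(|x|+1)^{d-2+k+\al}}\,e^{-\ga\sqrt{\eta/\La}\,|x|}.
\ee
We say that (\ref{D1}) \emph{holds with constant $K$} if it is true for $k=0,1,2$, all $x\in\Z^d$ and all $0<\eta\le\La$, with positive $\al,\ga,C$ that depend only on $d$ and $\La/\la$. The next three statements are Theorems 1.1--1.3 of Conlon and Spencer \cite{cs}.

\begin{theorem}
If the matrices $\ba(x)$, $x\in\Z^d$, are independent, then (\ref{D1}) holds with constant $K=1$.
\end{theorem}

The other two environments come from a $C^2$ potential $V:\R^d\to\R$ with $\la I_d\le V''\le\La I_d$. For $m>0$ and a torus $Q=\Z^d/N\Z^d$, give the fields $\phi:Q\to\R$ the probability measure
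\be\label{E1}
\frac1Z\,e^{-H(\phi)}\prod_{x\in Q}d\phi(x),\qquad H(\phi)=\sum_{x\in Q}\Big[V(\na\phi(x))+\frac12m^2\phi(x)^2\Big].
\ee
The \emph{massive field} is the limit of $\phi$ as $N\to\infty$ through even integers. The \emph{massless field} $\om$ is the limit of the gradient of the massive field as $m\to0$. Both limits are in the sense of finite dimensional distributions \cite{cs,fs}. Our proof applies equally to any subsequential limit. Omitting the factor $1/2$ in (\ref{E1}) would only change $C$ below.

\begin{theorem}
Let $\phi$ be the massive field and $\ba(x)=\tilde\ba(\phi(x))$. Assume that $\tilde\ba$ is a $C^1$ map from $\R$ to the symmetric matrices obeying (\ref{A1}), and that $\|D\tilde\ba\|_\infty\le\La_1$. Then (\ref{D1}) holds with constant $K=1+\La_1/(m\La)$.
\end{theorem}

\begin{theorem}
Let $\om$ be the massless field and $\ba(x)=\tilde\ba(\om(x))$. Assume that $\tilde\ba$ is a $C^1$ map from $\R^d$ to the symmetric matrices obeying (\ref{A1}), and that $\|D\tilde\ba\|_\infty\le\La_1$. Then (\ref{D1}) holds with constant $K=1+\La_1/(\La\sqrt\la)$.
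\end{theorem}

The argument in \cite{cs} builds on work of Conlon and Naddaf \cite{cn}. For $k=0,1$ it controls almost $d$ derivatives of an effective Fourier symbol in weak $L^p$ spaces. This takes a perturbation series, multilinear interpolation, the Calder\'on--Zygmund theorem and analytic continuation. For $k=2$ it also uses the H\"older estimates of Delmotte and Deuschel \cite{dd}, which come from Nash's theory. Conlon and Dabkowski \cite{cd} explain that this last step requires $L$ to generate a positive semigroup, as it does when $\ba$ is diagonal. They remove that requirement for the independent and massless environments, by adding to the method of \cite{cs} an idea of Bourgain \cite{b} developed by Kim and Lemm \cite{kl}. In related settings, finer information on the random Green's function is available from logarithmic Sobolev inequalities combined with \cite{dd}, see \cite{mo}, and from large scale regularity theory \cite{akm}.

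The proof below treats $k=0,1,2$ together. It does not use regularity theory for $L$, the $L^p$ theory of singular integrals, or derivatives of an effective symbol. Let $S=\mu(\mu+L)^{-1}$ and $n=d+1$. We write $G_{\ba,\eta}$ as an integral over $\mu$ of the kernel of $\langle S^{2n}\rangle$, and split
\be\label{F1}
\langle S^{2n}\rangle=\langle S^n\rangle^2+\big\langle(S^n-\langle S^n\rangle)^2\big\rangle .
\ee
The Fourier multiplier of the first term is the square of a nonnegative function whose integral is a trace. The min-max principle bounds the trace, so it is enough to approximate that function in the supremum norm. The kernel of the second term is a covariance. For both terms the gain of a power comes from one deterministic weighted energy estimate, Lemma 2.3. The same lemma yields the covariance inequality for the field theories. Beyond textbook facts, the only result we quote is the finite dimensional Helffer--Sj\"ostrand formula, and Theorem 1.1 does not need it.

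The separate ingredients have a history. Combining a variance inequality with a perturbative estimate of Meyers' type \cite{m} is due to Naddaf and Spencer \cite{ns2}. Gloria and Otto \cite{go1,go2} developed this for independent coefficients, including covariance bounds and the dependence of the corrector on the mass. Cutting a kernel into two halves, so that each receives one difference, is taken from \cite{dd}. That stationarity and $L^2$ bounds in both variables can replace Nash's theory was shown by Conlon, Giunti and Otto \cite{cgo}. Our proof of Lemma 2.3 follows Stein's treatment of power weights \cite{st}, and weighted estimates were applied to non-diagonal difference equations in \cite{bmn}. The contribution here is the reduction, through (\ref{F1}), of all of (\ref{D1}) to these elementary estimates.

\section{Resolvent Representation and Estimates}
Put $\ka=\la/\La$. After dividing $\ba$ and $\eta$ by $\La$, which multiplies the Green's functions by $\La$, we may assume
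\be\label{A2}
\ka I_d\le\ba(x)\le I_d,\qquad 0<\eta\le1.
\ee
The potential $V$ is not rescaled. From now on $C$ and $c$ are positive constants depending only on $d$ and $\ka$. We write $(\cdot,\cdot)$ for the $\ell^2$ inner product and $\|\cdot\|$ for the $\ell^2$ and operator norms. We also set
\[
n=d+1,\qquad\rho(x)=1+|x|,\qquad S=S_\mu=\mu(\mu+L)^{-1}\quad(\mu>0).
\]
Since $\ka\na^*\na\le L\le4d$, we have
\be\label{B2}
0\le S\le1,\qquad LS\le\mu,\qquad\|\na S\|\le C\sqrt\mu .
\ee

Let $\Gamma_{\ba,\mu}(x)=\langle S_\mu^{2n}(x,0)\rangle$. For $t\ge0$ one has the beta integral
\[
(\eta+t)^{-1}=(2n-1)\int_\eta^\infty(\mu-\eta)^{2n-2}(\mu+t)^{-2n}\,d\mu .
\]
By the spectral theorem it gives the representation
\be\label{C2}
G_{\ba,\eta}(x)=(2n-1)\int_\eta^\infty\Big(1-\frac\eta\mu\Big)^{2n-2}\,\Gamma_{\ba,\mu}(x)\,\frac{d\mu}{\mu^2}.
\ee

The rest of this section is deterministic. It applies to every coefficient field obeying (\ref{A2}), and in particular to constant ones. We begin with the Combes--Thomas bound \cite{ct}.

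\begin{lem}
For $\mu>0$ and $x\in\Z^d$ one has $|S_\mu^{2n}(x,0)|\le C\exp[-c\min(\sqrt\mu,1)|x|]$.
\end{lem}
\begin{proof}
Let $h(z)=t\min(|z|,|x|)$ with $0<t\le1$. Then $\na(e^{\pm h}u)=e^{\pm h}(\na u+E_\pm u)$, with operators $E_\pm$ of norm at most $Ct$. Hence for real $u$,
\[
(u,e^hLe^{-h}u)=(\na u+E_+u,\,\ba(\na u+E_-u))\ge-Ct^2\|u\|^2 .
\]
If $t=c\min(\sqrt\mu,1)$ with $c$ small, the right side is at least $-\mu\|u\|^2/2$. Thus $\|e^hSe^{-h}\|\le2$, and so $e^{t|x|}|S^{2n}(x,0)|\le2^{2n}$.
\end{proof}

The remaining estimates are on the torus $Q=\Z^d/N\Z^d$, and are uniform in $N$. There $|x|$ means the distance from $x$ to $0$. The frequencies form the set $\hat Q=(2\pi/N)\Z^d\cap(-\pi,\pi]^d$. We have $\na e^{-i\xi\cdot x}=e(\xi)e^{-i\xi\cdot x}$, where the vector $e(\xi)$ has entries $e^{-i\xi_l}-1$.

\begin{lem}
If $N^{-2}\le\mu\le1$ and $j\ge n$, then on $\ell^2(Q)$
\be\label{D2}
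N^{-d}\Tr S^j\le C\mu^{d/2},\qquad N^{-d}\Tr(\na S^j\na^*)\le C\mu^{d/2+1}.
\ee
\end{lem}
\begin{proof}
By the min-max principle, the ordered eigenvalues of $L$ dominate those of $\ka\na^*\na$. As $N\sqrt\mu\ge1$, this gives
\[
\Tr S^d\le\sum_{\xi\in\hat Q}\Big(1+\frac{\ka|e(\xi)|^2}{\mu}\Big)^{-d}\le\sum_{z\in\Z^d}\Big(1+\frac{c|z|^2}{N^2\mu}\Big)^{-d}\le C(N\sqrt\mu)^d.
\]
By (\ref{B2}), $\Tr S^j\le\Tr S^d$ and $\Tr(\na^*\na S^j)\le\ka^{-1}\Tr(LS^j)\le\ka^{-1}\mu\Tr S^d$.
\end{proof}

Next comes the weighted energy estimate. With \S5 and \S6 in mind we allow the mass to be an operator. For Theorem 1.1 one needs only the case $\mathcal H=\C$, $M=\mu$, $A=\ba$.

\begin{lem}
There is $\beta\in(0,1/2]$, depending only on $d$ and $\ka$, with the following property. Let $M\ge N^{-2}$ be a self-adjoint operator on a Hilbert space $\mathcal H$. Let $A(x)$, $x\in Q$, be self-adjoint operators on $\mathcal H^d$ with $\ka\le A(x)\le1$. Suppose that $u:Q\to{\rm Dom}\,M$, $f_0:Q\to{\rm Dom}\,M^{1/2}$ and $f_1:Q\to\mathcal H^d$ satisfy
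\be\label{E2}
Mu+\na^*A\na u=M^{1/2}f_0+\na^*f_1 .
\ee
Then for each of the weights
\be\label{F2}
w(x)=\min(\rho(x),r)^\beta,\qquad r\ge1,
\ee
one has $\|wM^{1/2}u\|+\|w\na u\|\le C(\|wf_0\|+\|wf_1\|)$.
\end{lem}
\begin{proof}
Put $Du=(M^{1/2}u,\na u)$, and let $\Pi=D(D^*D)^{-1}D^*$ be the orthogonal projection onto the range of $D$. With $f=(f_0,f_1)$ and $B=0\oplus(1-A)$, equation (\ref{E2}) reads $D^*Du=D^*(f+BDu)$. Therefore
\[
Du=\Pi(f+BDu).
\]
The operator $B$ commutes with $w$ and has norm at most $1-\ka$. It is thus enough to prove that
\be\label{G2}
\|w\Pi w^{-1}-\Pi\|\le C_d\,\beta,\qquad0<\beta\le1/2,
\ee
with $C_d$ depending only on $d$. Indeed, we then fix $\beta$ with $(1+C_d\beta)(1-\ka)\le1-\ka/2$ and absorb the term containing $B$. In proving (\ref{G2}) we may assume, by the spectral theorem, that $M$ is a number $\mu\ge N^{-2}$.

In that case $\Pi$ is a convolution, and its kernel obeys the usual bound
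\be\label{H2}
|\Pi(x)|\le C_d\,\rho(x)^{-d}.
\ee
To check this, note that the multiplier of $\Pi$ is $vv^*/|v|^2$ with $v=(\sqrt\mu,e(\xi))$. It is a smooth periodic function of $\xi\in\R^d$, whose derivatives of order $j$ are $O((N^{-1}+|\xi|)^{-j})$ on $[-\pi,\pi]^d$. A smooth dyadic partition of unity splits it into pieces indexed by $s=1,2,4,\dots$, $s\le N$. The piece with index $s$ is supported in $|\xi|\le C_d/s$, and its derivatives of order $j$ are $O(s^j)$. By integration by parts its Fourier coefficients are $O(s(s+|x|)^{-d-1})$. Since $s\le N$, this bound survives periodization modulo $N$. Summing over $s$ gives (\ref{H2}).

Now let $t\ge1$ be the larger of $\rho(x)/\rho(y)$ and its reciprocal. By convexity of $\beta\mapsto t^\beta$,
\[
\Big|\frac{w(x)}{w(y)}-1\Big|\le t^\beta-1\le2\beta(t^{1/2}-1)\le2\beta(t^{1/2}-t^{-1/2})\le\frac{2\beta|x-y|}{\sqrt{\rho(x)\rho(y)}} .
\]
So the kernel of $w\Pi w^{-1}-\Pi$ is at most $C_d\beta\,\rho(x)^{-1/2}\rho(x-y)^{1-d}\rho(y)^{-1/2}$. Since $d\ge2$, we also have
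\[
\sum_{y\in Q}\rho(x-y)^{1-d}\rho(y)^{-3/2}\le C_d\,\rho(x)^{-1/2}.
\]
This is seen by summing separately over $|y|\le|x|/2$, over $|x-y|\le|x|/2$, and over the remaining $y$, for which $|x-y|\ge|y|/3$. Schur's test with the test function $1/\rho$ now gives (\ref{G2}).
\end{proof}

We fix this $\beta$ for the rest of the paper. For $y\in Q$ and $j\ge1$, let $p_{j,y}:Q\to\R^d$ be the response to a dipole at $y$,
\be\label{I2}
p_{j,y}=\mu^{-1/2}\big(S^j\na_1^*\del_y,\dots,S^j\na_d^*\del_y\big).
\ee
From (\ref{B2}) one gets $\|p_{j,y}\|\le C$. Lemma 2.3 improves this by a power of $\mu$.

\begin{corollary}
Let $N^{-2}\le\mu\le1$ and $\ve=\mu^{\beta/4}$. Take $r=\mu^{-1/4}$ in (\ref{F2}), so that $1\le w\le1/\ve$. Then
\be\label{J2}
\|w\na p_{1,0}\|\le C\sqrt\mu,\qquad\|p_{j,y}\|\le C\ve\quad\text{for all }j\ge1,\ y\in Q.
\ee
\end{corollary}
\begin{proof}
The components of $p=p_{1,0}$ solve $(\mu+L)u=\sqrt\mu\,\na_l^*\del_0$. Lemma 2.3 therefore gives $\|wp\|\le C$ and $\|w\na p\|\le C\sqrt\mu$. Since $S$ is a contraction and the origin plays no special role, it remains to show $\|p\|\le C\ve$. We may assume $r\ge5$, as otherwise $\ve\ge c$.

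On the set $U=\{\rho\ge r\}$ we have $w=1/\ve$, so $\|p1_U\|\le C\ve$. Let $t=\lceil2r\rceil$. Then $t\le r^2/2\le N/2$, and translation by $t\bfe_1$ maps $Q\setminus U$ into $U$. Hence
\[
\|p1_{Q\setminus U}\|\le\|p1_U\|+t\|\na p\|\le C\ve+Cr\sqrt\mu .
\]
Finally $r\sqrt\mu=\mu^{1/4}\le\ve$.
\end{proof}

\section{Green's function estimates from resolvent estimates}
The following estimate at a single scale is proved in \S4--\S6.

\begin{theorem}
Let $\theta=\beta/4$. In each of the environments of Theorems 1.1--1.3, with the corresponding $K$,
\be\label{A3}
|\na^k\Gamma_{\ba,\mu}(x)-\na^k\Gamma_{\ah,\mu}(x)|\le CK\mu^{(d+k)/2}\big[\mu^{\theta/2}+1_{\{k=2\}}\,\rho(x)^{-\theta}\big]
\ee
for $0<\mu\le1$, $x\in\Z^d$ and $k=0,1,2$.
\end{theorem}

No exponential decay is asserted in (\ref{A3}). We recover it from Lemma 2.1, at the cost of half of the exponent $\theta$.

\begin{proof}[Proof of Theorems 1.1--1.3]
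Fix $x$ and $k$. Write $\rho=\rho(x)$, and let $\Delta_\mu$ be the left side of (\ref{A3}). By (\ref{C2}), the left side of (\ref{D1}) is at most $(2n-1)\int_\eta^\infty\Delta_\mu\,\mu^{-2}d\mu$.

For $\mu\le1$ put $\sigma=\rho\sqrt\mu$. Since $d\ge2$, Theorem 3.1 and Lemma 2.1 give respectively
\[
\Delta_\mu\le CK\rho^{-(d+k+\theta)}\sigma^{2+\theta}(1+\sigma)^d,\qquad\Delta_\mu\le Ce^{-c\sigma}.
\]
Let $\al=\theta/2$ and $\del=\al/(d+3)$. We multiply the first bound raised to the power $1-\del$ by the second raised to the power $\del$. Since $(1-\del)(j+\theta)\ge j+\al$ for $0\le j\le d+2$, and $K\ge1$, we obtain
\[
\Delta_\mu\le CK\rho^{-(d+k+\al)}\sigma^{2+\al}e^{-2\ga\sigma},\qquad\ga=c\del/4 .
\]
Now $\mu^{-2}d\mu=2\rho^2\sigma^{-3}d\sigma$, so
\[
\int_\eta^1\Delta_\mu\frac{d\mu}{\mu^2}\le\frac{CK}{\rho^{d-2+k+\al}}\int_{\rho\sqrt\eta}^\infty\sigma^{\al-1}e^{-2\ga\sigma}d\sigma\le\frac{CK}{\rho^{d-2+k+\al}}\,e^{-\ga\sqrt\eta|x|}.
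\]
By Lemma 2.1 the integral over $\mu\ge1$ is at most $Ce^{-c|x|}$. This obeys the same bound, because $\eta\le1$ and $\ga\le c/2$.
\end{proof}

\section{Independent Variable Environment}
We work on the torus $Q$ and let $N\to\infty$ at the end. Let $\ba(x)$, $x\in Q$, be independent with the given one site law. Let $\ba^y$ be the field obtained on replacing $\ba(y)$ by an independent copy. Below, $F$ and $G$ are smooth functions of the coefficient field with values in a finite dimensional Euclidean space. We put
\[
F^y=F(\ba^y),\qquad\pa_yF=F-F^y,\qquad\Cov(F,G)=\big\langle(F-\langle F\rangle,G-\langle G\rangle)\big\rangle .
\]
On the torus the proof uses only the following three properties. Here they hold with $K=1$.

\smallskip
\noindent{\bf(P1)} The field $\ba$ is stationary, $\ba^y$ has the same law as $\ba$, and translation by $y$ carries $\pa_0$ to $\pa_y$.

\smallskip
\noindent{\bf(P2)} The operation $\pa_y$ is linear, vanishes on constants, and satisfies
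\[
\pa_y(FG)=(\pa_yF)G^y+F\,\pa_yG,\qquad\pa_y\ba(x)=\del_y(x)\bb_y\quad\text{with }|\bb_y|\le CK.
\]

\noindent{\bf(P3)} For every weight (\ref{F2}),
\be\label{A4}
|\Cov(F,G)|^2\le C\sum_{y\in Q}w(y)^{-2}\langle\|\pa_yF\|^2\rangle\ \sum_{y\in Q}w(y)^2\langle\|\pa_yG\|^2\rangle .
\ee

The first two are clear. For (P3) we use the martingale proof of the Efron--Stein inequality. Order the sites, and let $\mathcal F_y$ be generated by the $\ba(x)$ with $x\le y$. The martingale increment of $F$ at $y$ is the conditional expectation of $\pa_yF$ given $\mathcal F_y$. By orthogonality of the increments,
\[
|\Cov(F,G)|\le\sum_y\langle\|\pa_yF\|^2\rangle^{1/2}\langle\|\pa_yG\|^2\rangle^{1/2},
\]
and (\ref{A4}) follows from the Schwarz inequality.

Taking $r=1$ in (P3) gives the Poincar\'e inequality
\be\label{B4}
\Var F\le C\sum_{y\in Q}\langle\|\pa_yF\|^2\rangle .
\ee
For the rest of the section $N^{-2}\le\mu\le1$, and $\ve$, $w$ are as in Corollary 2.1. Let $X(x)=S^n(x,\cdot)\in\ell^2(Q)$. By stationarity $\Cov(X(x),X(y))=R(x-y)$ for a function $R$ on $Q$. This is the kernel of the second term in (\ref{F1}), and we estimate it first.

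\begin{proposition}
Assume (P1)--(P3). Then for $k=0,1,2$,
\be\label{C4}
|\na^kR(x)|\le CK^2\mu^{(d+k)/2}\big[\ve+1_{\{k=2\}}\,\rho(x)^{-\beta}\big].
\ee
\end{proposition}
\begin{proof}
Applying (P2) to $(\mu+L)S=\mu$ gives $\pa_yS=-\mu^{-1}S(\pa_yL)S^y$. Take $y=0$. Write $p_j=p_{j,0}$, and let $p_j'$ be the same function for the field $\ba^0$. The product rule yields
\be\label{D4}
\pa_0S^n(x,z)=-\sum_{i+j=n+1,\ i,j\ge1}p_i(x)\cdot\bb_0\,p_j'(z).
\ee
We have $\sum_y\|p_{j,y}\|^2=\mu^{-1}\Tr(\na S^{2j}\na^*)$. Hence (P1) and Lemma 2.2 give
\be\label{E4}
\langle\|p_j\|^2\rangle=\langle\|p'_j\|^2\rangle\le C\mu^{d/2}\qquad\text{if }2j\ge n.
\ee
Using (\ref{E4}) for the larger index and the deterministic bound (\ref{J2}) for the smaller one, we get
\be\label{F4}
\langle\|p_i\|^2\|p'_j\|^2\rangle\le C\ve^2\mu^{d/2}\qquad\text{if }i,j\ge1,\ i+j\ge n.
\ee
By (\ref{B4}), (P1), (\ref{D4}) and (\ref{F4}),
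\be\label{G4}
\Var X(0)\le C\sum_x\langle\|\pa_0X(x)\|^2\rangle\le CK^2\ve^2\mu^{d/2}.
\ee

Next put $I(x)=\langle\|\pa_0\na X(x)\|^2\rangle$, where $\na$ acts on $x$. By (P1), $\langle\|\pa_y\na X(x)\|^2\rangle=I(x-y)$. We claim that
\be\label{H4}
\sum_xw(x)^2I(x)\le CK^2\sum_{i+j=n+1}\langle\|w\na p_i\|^2\|p_j'\|^2\rangle\le CK^2\mu^{d/2+1}.
\ee
The first inequality comes from (\ref{D4}). In the second, the term $i=1$ is bounded by (\ref{J2}) and (\ref{E4}). For $i\ge2$ we have $p_i=Sp_{i-1}$, so $\|w\na p_i\|\le C\ve^{-1}\sqrt\mu\,\|p_{i-1}\|$ by (\ref{B2}), and (\ref{F4}) applies to the pair $(i-1,j)$. This proves (\ref{H4}).

In particular $\Var\na X(x)\le CK^2\mu^{d/2+1}$. For $k=0,1$ we have $\na^kR(x)=\Cov(\na^kX(x),X(0))$, so (\ref{C4}) follows from (\ref{G4}) and the Schwarz inequality.

For $k=2$ we note that $w$ is even and that $w(x)\le w(y)w(x-y)$. Thus (\ref{A4}) and (\ref{H4}) give
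\begin{align*}
|\Cov(\na_lX(x),\na_{l'}X(0))|^2&\le C\sum_y\frac{I(x-y)}{w(y)^2}\ \sum_yw(y)^2I(-y)\\
&\le C\Big(\frac{K^2\mu^{d/2+1}}{w(x)}\Big)^2 .
\end{align*}
To conclude, observe that $\na_l\na_{l'}R(x)=-\Cov(\na_lX(x+\bfe_{l'}),\na_{l'}X(0))$ and that $1/w(x+\bfe_{l'})\le2(\ve+\rho(x)^{-\beta})$.
\end{proof}

We turn to the first term in (\ref{F1}). For random complex functions or vector fields on $Q$, let
\[
[u,u']=N^{-d}\sum_{x\in Q}\langle\,\overline{u(x)}\cdot u'(x)\,\rangle,\qquad\av{u}^2=[u,u].
\]
For $\xi\in\hat Q$ let $\chi(x)=e^{-i\xi\cdot x}$. By stationarity $\langle S^j\rangle$ is a convolution, so
\[
\langle S^j\chi\rangle=g_j(\xi)\chi,\qquad g_j(\xi)=[\chi,S^j\chi]\in[0,1].
\]
Define a real symmetric matrix $q(\mu)$ by requiring, for $v\in\C^d$, that
\be\label{I4}
\begin{split}
v^*q(\mu)v&=\min_\Phi\big\{\mu\av{\Phi}^2+[v+\na\Phi,\ba(v+\na\Phi)]\big\}\\
&=[v,\ba v]-[\na^*\ba v,(\mu+L)^{-1}\na^*\ba v].
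\end{split}
\ee
The minimizer is the corrector $\Phi_v$, the solution of
\be\label{J4}
\mu\Phi_v+\na^*\ba(v+\na\Phi_v)=0 .
\ee
It is stationary and its sum over $Q$ vanishes, so $\langle\Phi_v\rangle=0$. Testing (\ref{J4}) with $\Phi_v$ gives $v^*q(\mu)v=[v+\na\Phi_v,\ba v]$. Gradients are orthogonal to constants, and $\Phi=0$ competes in (\ref{I4}). Hence
\be\label{K4}
\ka|v|^2\le\ka\av{v+\na\Phi_v}^2\le v^*q(\mu)v\le|v|^2 .
\ee

\begin{proposition}
Assume (P1)--(P3), and let $N^{-2}\le\nu\le\mu\le1$. Then for all $\xi\in\hat Q$,
\be\label{L4}
|g_n(\xi)-s(\xi)^n|\le CK^2\ve,\qquad\text{where }s(\xi)=\frac{\mu}{\mu+e(\xi)^*q(\nu)e(\xi)} .
\ee
\end{proposition}
\begin{proof}
Suppose that $\mu u+\na^*\ba(v+\na u)=f$, where $f$ and $v\in\C^d$ are deterministic. By (P2),
\[
\pa_yu=-\mu^{-1/2}\,p_{1,y}\cdot\bb_y\big(v+\na u^y(y)\big).
\]
We apply (\ref{B4}) to $u$, viewed as a random vector in $\ell^2(Q)$, and use (\ref{J2}) and (P1). The result is
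\be\label{M4}
\av{u-\langle u\rangle}\le CK\ve\mu^{-1/2}\av{v+\na u}.
\ee
We use this twice. For $u=\Phi_v$ it gives, by (\ref{K4}),
\be\label{N4}
\av{\Phi_v}\le CK\ve\mu^{-1/2}|v| .
\ee
From now on let $u=S\chi$, for which $\av{\na u}\le C\sqrt\mu$ by (\ref{B2}). Then (\ref{M4}) with $v=0$ gives
\be\label{O4}
u=\chi(g_1+\psi),\qquad\langle\psi\rangle=0,\qquad\av{\psi}\le CK\ve .
\ee

By (\ref{I4}) and (\ref{N4}), the derivative of $v^*q(\mu)v$ in $\mu$ equals $\av{\Phi_v}^2\le CK^2\mu^{\beta/2-1}|v|^2$. This holds throughout $[N^{-2},1]$, so integration gives
\be\label{P4}
\|q(\mu)-q(\nu)\|\le CK^2\ve^2 .
\ee

To find $g_1$ we use Tartar's oscillating test function. Write $e=e(\xi)$ and $\Phi=\Phi_e$, and put $W=\chi(1+\Phi)$. For any function $h$,
\[
\na_l(\chi h)(x)=\chi(x)\big(\na_lh(x)+e_l(\xi)h(x+\bfe_l)\big).
\]
Hence (\ref{N4}) and (\ref{O4}) imply
\begin{align*}
\na u&=\chi(g_1e+\na\psi)+E_1,&\av{E_1}&\le CK\ve|e|,\\
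\na W&=\chi(e+\na\Phi)+E_2,&\av{E_2}&\le CK\ve\mu^{-1/2}|e|^2 .
\end{align*}
We test the equation $\mu\chi=(\mu+L)u$ with $W$. Since $\Phi$ and $\psi$ have mean zero, this gives
\begin{align*}
\mu={}&g_1\big(\mu+[e+\na\Phi,\ba e]\big)+\big\{\mu[\Phi,\psi]+[e+\na\Phi,\ba\na\psi]\big\}\\
&+[\chi(e+\na\Phi),\ba E_1]+[E_2,\ba\na u].
\end{align*}
The expression in braces vanishes by (\ref{J4}). The last two terms are at most $CK\ve|e|^2$ in modulus. Therefore
\[
|\mu-g_1(\mu+e^*q(\mu)e)|\le CK\ve|e|^2 .
\]
Now replace $q(\mu)$ by $q(\nu)$ using (\ref{P4}), and divide by $\mu+e^*q(\nu)e\ge\mu+\ka|e|^2$. We find that $|g_1-s|\le CK^2\ve$.

Together with (\ref{O4}) this says $\av{S\chi-s\chi}\le CK^2\ve$. As $S$ is a contraction and $0\le s\le1$, it follows that $\av{S^n\chi-s^n\chi}\le nCK^2\ve$. Pairing with $\chi$ gives (\ref{L4}).
\end{proof}

\begin{proof}[Proof of Theorem 3.1 for independent variables]
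Let $N^{-2}\le\nu\le\mu\le1$. For $k=0,1,2$ we have
\be\label{Q4}
N^{-d}\sum_{\xi\in\hat Q}|e(\xi)|^k\big(g_n(\xi)+s(\xi)^n\big)\le C\mu^{(d+k)/2}.
\ee
For $k=0$ and $k=2$ this is the expectation of (\ref{D2}), applied to $\ba$ and to the constant field $q(\nu)$. The case $k=1$ follows by the Schwarz inequality.

Define $\Gamma_{\ba,\mu}$ and $\Gamma_{q(\nu),\mu}$ on $Q$ as we did on $\Z^d$. By (\ref{F1}),
\[
\Gamma_{\ba,\mu}(x)-\Gamma_{q(\nu),\mu}(x)=N^{-d}\sum_{\xi\in\hat Q}(g_n-s^n)(g_n+s^n)\,e^{-i\xi\cdot x}+R(x).
\]
Since $g_n+s^n\ge0$, the estimates (\ref{C4}), (\ref{L4}) and (\ref{Q4}) give
\[
|\na^k\Gamma_{\ba,\mu}(x)-\na^k\Gamma_{q(\nu),\mu}(x)|\le CK^2\mu^{(d+k)/2}\big[\mu^{\beta/4}+1_{\{k=2\}}\,\rho(x)^{-\beta}\big].
\]
The left side is also at most $C\mu^{(d+k)/2}$. This follows from (\ref{Q4}), because the two kernels have multipliers $g_{2n}\le g_n$ and $s^{2n}\le s^n$. The geometric mean of the two bounds gives (\ref{A3}) on $Q$, with $q(\nu)$ in place of $\ah$.

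It remains to pass to the limit. On $\Z^d$ define $q(\nu)$ by (\ref{I4}), using the Hilbert space of stationary fields with $[u,u']=\langle\overline{u(0)}\cdot u'(0)\rangle$. On all the spaces involved, $L$ is self-adjoint with spectrum in $[0,4d]$. For fixed $\mu$ and $\nu$, the operators $S_\mu^{2n}$ and $(\nu+L)^{-1}$ can therefore be approximated in norm by polynomials in $L$, uniformly in $N$ and in the coefficients. Consequently $\Gamma_{\ba,\mu}(x)$ and $q(\nu)$ are uniform limits of expectations of polynomials in the entries of finitely many $\ba(z)$. They converge whenever the finite dimensional distributions of $\ba$ do, and then so does $\Gamma_{q(\nu),\mu}(x)$.

Letting $N\to\infty$, we obtain (\ref{A3}) on $\Z^d$ with $q(\nu)$ in place of $\ah$. Finally, comparison of (\ref{I4}) with (\ref{C1}) shows that $q(\nu)$ decreases to $\ah$ as $\nu\to0$.
\end{proof}

\section{Massive Field Theory Environment}
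For the field theories we only have to verify (P1)--(P3) for the measure (\ref{E1}). We use the Helffer--Sj\"ostrand formula \cite{hs,j}, which was applied to these measures by Naddaf and Spencer \cite{ns1}. It can be stated as follows.

Let $H$ be a smooth function on $\R^Q$ whose Hessian $H''$ is uniformly positive and whose derivatives of each order $\ge2$ are bounded. Let $P$ be the probability measure proportional to $e^{-H}$, and write $d_\phi$ for the gradient on $\R^Q$. Let $\mathcal L=d_\phi^*d_\phi\ge0$ be the associated self-adjoint operator on $L^2(P)$. If $F$ and $G$ are smooth real functions, bounded together with their derivatives, then
\be\label{A5}
\Cov(F,G)=\langle\,(d_\phi F,u)\,\rangle,\qquad u=(\mathcal L+H'')^{-1}d_\phi G .
\ee
Here $u:Q\to L^2(P)$, and $\mathcal L$ acts on each $u(x)$.

For the measure (\ref{E1}) we have $H''=m^2+\na^*V''(\na\phi)\na$. The equation for $u$ is therefore
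\be\label{B5}
Mu+\na^*A\na u=\frac{d_\phi G}{\La},\qquad M=\frac{\mathcal L+m^2}{\La},\quad A(x)=\frac{V''(\na\phi(x))}{\La}.
\ee
Once $N\ge\sqrt\La/m$, the operators $M$ and $A$ satisfy the hypotheses of Lemma 2.3 with $\mathcal H=L^2(P)$.

Two reductions apply when we prove (\ref{A4}), both here and in \S6. First, we may take $F$ and $G$ real valued, since the general case follows by summing over components and using the Schwarz inequality. Second, we may assume the smoothness required in (\ref{A5}). Indeed, convolving $V$ and $\tilde\ba$ with an even mollifier preserves all the hypotheses. As the mollifier shrinks, $V$ is recovered uniformly, and $\tilde\ba$ and $D\tilde\ba$ pointwise and boundedly. So for fixed $Q$ both sides of (\ref{A4}) converge.

\begin{proposition}
Let $\phi$ have the law (\ref{E1}) with $N\ge\sqrt\La/m$. Let $\ba(x)=\tilde\ba(\phi(x))/\La$, with $\tilde\ba$ and $K$ as in Theorem 1.2. Then (P1)--(P3) hold with $\ba^y=\ba$ and $\pa_y=m^{-1}\pa/\pa\phi(y)$.
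\end{proposition}
\begin{proof}
Properties (P1) and (P2) are immediate, with $\bb_y=D\tilde\ba(\phi(y))/(m\La)$. For (P3), apply Lemma 2.3 to (\ref{B5}) with $f_0=M^{-1/2}d_\phi G/\La$ and $f_1=0$. The operator $M^{-1/2}$ commutes with $w$ and has norm at most $\sqrt\La/m$. Hence, in the norm of $\ell^2(Q;L^2(P))$,
\[
\|wu\|\le\frac{\sqrt\La}{m}\|wM^{1/2}u\|\le\frac{C\sqrt\La}{m}\|wf_0\|\le\frac{C}{m^2}\|w\,d_\phi G\| .
\]
By (\ref{A5}), $|\Cov(F,G)|\le Cm^{-2}\|w^{-1}d_\phi F\|\,\|w\,d_\phi G\|$. This is (\ref{A4}).
\end{proof}

\begin{proof}[Proof of Theorem 3.1 for the massive field]
The proof in \S4 used only (P1)--(P3) for large $N$, and the convergence of finite dimensional distributions as $N\to\infty$. The first is Proposition 5.1. The second holds by the definition of the massive field.
\end{proof}

\section{Massless Field Theory Environment}
Now $\ba(x)=\tilde\ba(\om(x))/\La$. A function $F$ of the coefficients is then defined for every vector field $\om:Q\to\R^d$, and we write $d_\om F$ for its gradient in $\om$. On fields $\om=\na\phi$ the chain rule gives
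\be\label{A6}
d_\phi F=\na^*d_\om F .
\ee

\begin{proposition}
Let $\om=\na\phi$, where $\phi$ has the law (\ref{E1}) with $m>0$ and $N\ge\sqrt\La/m$. Let $\tilde\ba$ and $K$ be as in Theorem 1.3. Then (P1)--(P3) hold, uniformly in $m$, with $\ba^y=\ba$ and $\pa_y=\la^{-1/2}\pa/\pa\om(y)$.
\end{proposition}

Here $\pa_y$ has $d$ components. Property (P2) and the identities derived from it apply to each component, and $\|\pa_yF\|^2$ includes the sum over components.

\begin{proof}
Properties (P1) and (P2) are again immediate, with $\bb_y=D\tilde\ba(\om(y))/(\La\sqrt\la)$. By (\ref{A6}), Lemma 2.3 applies to (\ref{B5}) with $f_0=0$ and $f_1=d_\om G/\La$. It gives $\|w\na u\|\le C\La^{-1}\|w\,d_\om G\|$. From (\ref{A5}), (\ref{A6}) and $\la\le\La$ we conclude that
\[
|\Cov(F,G)|=|\langle(d_\om F,\na u)\rangle|\le C\la^{-1}\|w^{-1}d_\om F\|\,\|w\,d_\om G\| .
\]
This is (\ref{A4}).
\end{proof}

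\begin{proof}[Proof of Theorem 3.1 for the massless field]
By Proposition 6.1 the argument of \S4 gives (\ref{A3}) on $Q$, with $q(\nu)$ in place of $\ah$ and with constants independent of $N$ and $m$. We showed there that this inequality is preserved under convergence of finite dimensional distributions. Let $N\to\infty$, then $m\to0$, and finally $\nu\to0$.
\end{proof}

\end{document}
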